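\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\HH}{\mathrm{H}(\lambda^+)}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\calU}{\mathcal{U}}
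\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\title{Analytic groups and automorphism groups of infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality. Assuming the Singular Cardinal Hypothesis, we prove that an abelian group is the automorphism group of a field of cardinality $\lambda$ if and only if it has a copy that is $\Sigma_1$-definable over $\HH$ with parameters. In the constructible universe, this holds at every cardinal $\lambda$ of uncountable cofinality, and there is a version for arbitrary groups. The groups with such a copy are exactly the quotients of automorphism groups of fields of cardinality $\lambda$ by normal subgroups of cardinality at most $\lambda$, and they are exactly the outer automorphism groups of groups of cardinality $\lambda$. At $\aleph_1$, the characterization of abelian groups is independent of $\ZFC+\GCH$.
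\end{abstract}

\maketitle

\section{Introduction}

This paper is about the realization problem with which L\"ucke and Shelah begin \cite{LS}.

\begin{question}\label{q:main}
Fix an infinite cardinal $\lambda$. Which abstract groups occur as automorphism groups of fields of cardinality $\lambda$?
\end{question}

Every group of cardinality at most $\lambda$ occurs, and no group of cardinality greater than $2^\lambda$ does. Between these bounds there are algebraic obstructions. De Bruijn \cite{dB} showed that the group of finitary permutations of $\lambda^+$ does not even embed into $\Sym(\lambda)$. For $\lambda=\aleph_0$, Solecki \cite{So} excluded the uncountable free abelian groups and Shelah \cite{Sh744} the uncountable free groups.

At uncountable cardinals, there are two main positive results. Just, Shelah and Thomas \cite[Proposition 1.11 and Theorem 1.12]{JST} proved that, for uncountable $\lambda=\lambda^{<\lambda}$, any given subgroup of $\Sym(\lambda)$ can be realized in a cardinal preserving forcing extension. L\"ucke and Shelah \cite{LS} realized the free group and the free abelian group of rank $2^\lambda$ without forcing, whenever $\lambda=\lambda^{\aleph_0}$. Neither result describes the class of groups that are realized in a given model of set theory.

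Any such description has to account for a second obstruction, which is not algebraic: automorphism groups are simply definable. Let $\HH$ be the collection of sets of hereditary cardinality at most $\lambda$. We call a subset of $\HH$, or a function with graph contained in $\HH$, \emph{$\Sigma_1$} if it is defined over $\langle\HH,\in\rangle$ by a $\Sigma_1$-formula with parameters.

\begin{definition}
A group is \emph{$\lambda$-analytic} if it is isomorphic to a group whose underlying set is contained in $\HH$ and whose multiplication is $\Sigma_1$.
\end{definition}

For uncountable $\lambda=\lambda^{<\lambda}$, the $\Sigma_1$ subsets of ${}^\lambda\lambda$ are the analytic sets of generalized descriptive set theory, which explains the name. The automorphism group of a structure of cardinality $\lambda$ is $\lambda$-analytic. So are the free groups of rank $2^\lambda$, the group in De Bruijn's theorem, and every subgroup of a $\Sigma_1$ group that is generated by a $\Sigma_1$ set.

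Our results are converses to this observation. Like Higman's embedding theorem \cite{Hi}, they say that an evident definability requirement is the only requirement. They apply to the following cardinals.

\begin{definition}
A cardinal $\lambda$ is \emph{effective} if $\cof(\lambda)>\omega$, $2^{<\lambda}=\lambda$ and there is a $\Sigma_1$ bijection from $\lambda^+$ onto $\HH$.
\end{definition}

The first theorem answers Question \ref{q:main} for abelian groups.

\begin{theorem}\label{t:abelian}
Let $\lambda$ be an effective cardinal and let $p$ be $0$ or a prime. An abelian group is isomorphic to the automorphism group of a field of characteristic $p$ and cardinality $\lambda$ if and only if it is $\lambda$-analytic.
\end{theorem}

In $\LL$, the canonical well-ordering shows that all cardinals of uncountable cofinality are effective. For singular cardinals, effectiveness already follows from cardinal arithmetic (Lemma \ref{l:singular}). This gives the following result, which applies for example to $\beth_{\omega_1}$.

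\begin{corollary}\label{c:SCH}
Assume the Singular Cardinal Hypothesis, and let $\lambda$ be a singular strong limit cardinal of uncountable cofinality. Then the abelian automorphism groups of fields of cardinality $\lambda$ are, up to isomorphism, the $\lambda$-analytic abelian groups.
\end{corollary}

The characterization has consequences whose statements involve no definability. For example, let $\lambda$ be as in the corollary and let $A$ be an abelian group that is realized at $\lambda$. Then the torsion subgroup of $A$ and the subgroups $nA$ are also realized at $\lambda$, because they are $\Sigma_1$ subsets of a $\Sigma_1$ copy of $A$.

By De Bruijn's example, Theorem \ref{t:abelian} is false for arbitrary groups. The second theorem shows that every algebraic obstruction disappears once a small kernel is allowed. It also determines the outer automorphism groups of the groups of cardinality $\lambda$.

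\begin{theorem}\label{t:general}
Assume that $\lambda$ is a regular effective cardinal, or that $\VV=\LL$ and $\cof(\lambda)>\omega$. Let $p$ be $0$ or a prime. For every group $G$, the following statements are equivalent.
\begin{enumerate}
\item $G$ is $\lambda$-analytic.
\item $G\cong\Aut(K)/N$ for a field $K$ of characteristic $p$ and cardinality $\lambda$ and a normal subgroup $N$ of cardinality at most $\lambda$.
\item $G\cong\Out(H)$ for a group $H$ of cardinality $\lambda$.
\end{enumerate}
\end{theorem}

Without a bound on the cardinality of $H$, every group is an outer automorphism group \cite{Ma}. In the countable case, Paolini and Rabideau \cite{PR} realize the closed subgroups of $\Sym(\omega)$ as outer automorphism groups of countable groups.

Some hypothesis beyond $\ZFC$ is needed in Theorem \ref{t:abelian}. At regular cardinals, in contrast with Corollary \ref{c:SCH}, even $\GCH$ is not enough.

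\begin{theorem}\label{t:independent}
Let $A$ be the $\aleph_1$-analytic group of all elements of $\ZZZ^{\omega_1}$ with nonstationary support. If $\ZFC$ is consistent, then $\ZFC+\GCH$ does not decide whether $A$ is isomorphic to the automorphism group of a field of cardinality $\aleph_1$.
\end{theorem}

The proofs are organized as follows. Section \ref{s:limits} reduces the main theorems to the construction of inverse limits, and introduces systems of equivalence relations that approximate a definable sequence of length $\lambda^+$. Section \ref{s:abelian} applies these systems to a triangular presentation of an abelian group. Section \ref{s:general} treats arbitrary groups by means of iterated amalgamated products. The systems are constructed in Section \ref{s:systems}, and Theorem \ref{t:independent} is proved in Section \ref{s:forcing}. From \cite{LS} we take the use of inverse limits and the idea that a monotone integer-valued measure of complexity must stabilize along a countably directed system.

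\section{Automorphism groups, inverse limits and definability}\label{s:limits}

We need two known transfer results. The first is proved in \cite[Section 2]{LS}, using the coding of graphs into fields from \cite{FK} and \cite{KS}.

\begin{theorem}\label{t:fields}
Let $\lambda$ be an infinite cardinal and let $p$ be $0$ or a prime. The limit of an inverse system of at most $\lambda$ groups, each of cardinality at most $\lambda$, is isomorphic to the automorphism group of a field of characteristic $p$ and cardinality $\lambda$.
\end{theorem}

The second is a special case of a lemma of Thomas \cite[Lemma 1.6]{JST}.

\begin{lemma}\label{l:out}
Let $K$ be an infinite field and let $N$ be a normal subgroup of $\Aut(K)$. Then $H=\PGL_2(K)\rtimes N$ is centreless, and conjugation identifies $\Aut(H)$ with $\PGL_2(K)\rtimes\Aut(K)$. Hence $\Out(H)\cong\Aut(K)/N$.
\end{lemma}

The easy directions of our theorems hold in $\ZFC$.

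\begin{proposition}\label{p:easy}
If $M$ is a field or a group of cardinality $\lambda$ and $N$ is a normal subgroup of $\Aut(M)$ with $|N|\leq\lambda$, then $\Aut(M)/N$ is $\lambda$-analytic.
\end{proposition}

\begin{proof}
Assume that $M$ has domain $\lambda$. Then $M$, $N$ and all cosets of $N$ belong to $\HH$. The equation $XY=Z$ holds in the quotient if and only if there are automorphisms $\sigma,\tau$ of $M$ with $X=\sigma N$, $Y=\tau N$ and $Z=\sigma\tau N$.
\end{proof}

We freely use that $\Sigma_1$ sets are closed under bounded quantification and that $\Sigma_1$ functions are closed under recursion. If $\lambda$ is effective, then we fix a bijection witnessing this. The word \emph{first} refers to the resulting well-ordering of $\HH$. The function that sends a set to its set of predecessors is $\Sigma_1$. Hence choosing the first object with a property is a $\Sigma_1$ operation, provided that the property and its negation are $\Sigma_1$. By listing pairs of elements and witnesses, we also see that every nonempty $\Sigma_1$ set is the range of a $\Sigma_1$ function on $\lambda^+$.

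Suppose that $\kappa=\cof(\lambda)>\omega$ and $2^{<\lambda}=\lambda$. Then either $\lambda=\lambda^{<\lambda}$ is regular or $\lambda$ is a singular strong limit, and in both cases $\lambda^{\aleph_0}=\lambda$. We fix a sequence $\langle\mu_\alpha\mid\alpha<\kappa\rangle$ cofinal in $\lambda$. In the regular case, $\mu_\alpha=\omega+\alpha+1$. In the singular case, it is a strictly increasing continuous sequence of cardinals with $\mu_0>\kappa$. Thus $\omega\cup\{\alpha\}\subseteq\mu_\alpha$.

\begin{definition}\label{d:approx}
A \emph{labelling} is a sequence $\langle(d_\nu,b_\nu)\mid\nu<\lambda^+\rangle$, where $d_\nu:{}^{<\omega}\lambda\to\omega$ and $b_\nu$ is a partial function from $\lambda$ to $\nu$. An \emph{approximation} of it is a sequence $\langle{\equiv_\alpha}\mid\alpha<\kappa\rangle$ of equivalence relations on $\lambda^+$ with the following properties.
\begin{enumerate}
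\item[(A1)] Each $\equiv_\alpha$ has at most $\lambda$ classes, and $\equiv_\beta$ refines $\equiv_\alpha$ for $\alpha<\beta$.
\item[(A2)] If $\nu\equiv_\alpha\eta$, then $d_\nu$ and $d_\eta$ agree on ${}^{<\omega}\mu_\alpha$, the sets $\mu_\alpha\cap\dom(b_\nu)$ and $\mu_\alpha\cap\dom(b_\eta)$ are equal, and $b_\nu(i)\equiv_\alpha b_\eta(i)$ for all $i$ in this set.
\item[(A3)] If $Z\subseteq\kappa$ is unbounded and $\langle q_\alpha\mid\alpha\in Z\rangle$ is a $\subseteq$-decreasing sequence in which $q_\alpha$ is a class of $\equiv_\alpha$, then $\bigcap_{\alpha\in Z}q_\alpha$ has exactly one element.
\end{enumerate}
\end{definition}

We call the classes of $\equiv_\alpha$ the \emph{$\alpha$-nodes}, and write $[\nu]_\alpha$ for the class of $\nu$. By (A3), distinct ordinals have distinct $\alpha$-nodes for all large $\alpha$. The following result is proved in Section \ref{s:systems}.

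\begin{theorem}\label{t:approx}
If $\lambda$ is effective, then every $\Sigma_1$ labelling has an approximation.
\end{theorem}

\section{Representing abelian groups as inverse limits}\label{s:abelian}

Call a presentation of an abelian group \emph{triangular} if it has the following form. The generators $x_q$ are indexed by a well-ordered set. Each index $q$ comes with a natural number $n_q$ and finitely many earlier indices, its \emph{predecessors}. If $n_q>0$, then there is one relation, which expresses $n_qx_q$ as an integer combination of the generators indexed by the predecessors of $q$. There are no other relations.

Every element of such a group has a unique \emph{normal form} $\sum_qa_qx_q$ with $0\leq a_q<n_q$ whenever $n_q>0$. For existence, use the relations to reduce the coefficients, starting with the largest index. For uniqueness, consider a nontrivial combination of the relators, and let $q$ be the largest index whose relator occurs in it. The coefficient of $x_q$ is then a nonzero multiple of $n_q$, which is impossible for a difference of normal forms.

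A \emph{down-set} is a set of indices closed under taking predecessors. Reduction to normal form never leaves a down-set. Hence, for each element $r$, there is a least down-set $\supp(r)$ whose generators span a subgroup containing $r$. It is generated by the indices in the normal form of $r$, and it is finite by K\"onig's Lemma.

\begin{theorem}\label{t:ablimit}
If $\lambda$ is effective, then every $\lambda$-analytic abelian group $A$ is the limit of an inverse system $\langle A_\alpha\mid\alpha<\kappa\rangle$ of groups of cardinality at most $\lambda$.
\end{theorem}

\begin{proof}
We may assume that $A$ is $\Sigma_1$. Let $\nu\mapsto g_\nu$ be a $\Sigma_1$ surjection from $\lambda^+$ onto $A$. The function sending $\nu$ to the subgroup $\langle g_\xi\mid\xi<\nu\rangle\in\HH$ is $\Sigma_1$. Let $n_\nu$ be the order of $g_\nu$ modulo this subgroup, with $n_\nu=0$ if the order is infinite. If $n_\nu>0$, then take the first true equation of the form
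\begin{equation}\label{e:rel}
n_\nu g_\nu=\sum_{i<m_\nu}k_{\nu,i}\,g_{b_\nu(i)}
\qquad(m_\nu<\omega,\ k_{\nu,i}\in\ZZZ,\ b_\nu(i)<\nu).
\end{equation}
If $n_\nu=0$, then set $m_\nu=0$ and $b_\nu=\emptyset$. By the definition of the numbers $n_\nu$, distinct normal forms have distinct values in $A$. So these equations are a triangular presentation of $A$.

Let $d_\nu$ be a constant function whose value codes $n_\nu$, $m_\nu$ and the integers $k_{\nu,i}$. This defines a $\Sigma_1$ labelling. Fix an approximation of it.

For $\alpha<\kappa$, let $A_\alpha$ be the abelian group with one generator for each $\alpha$-node, and with the relations obtained from \eqref{e:rel} by replacing every ordinal by its $\alpha$-node. By (A2), the relation at a node does not depend on the choice of a representative. If we order the nodes by their least elements, then this presentation is triangular, because $b_\nu(i)<\nu$. We have $|A_\alpha|\leq\lambda$, and the natural maps on generators induce commuting homomorphisms $\pi_{\alpha,\beta}:A_\beta\to A_\alpha$ and $\pi_\alpha:A\to A_\alpha$.

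\begin{claim}
The induced homomorphism $A\to\varprojlim A_\alpha$ is injective.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $g\neq0$. For large $\alpha$, the ordinals in the normal form of $g$ have distinct $\alpha$-nodes. Then $\pi_\alpha$ sends this normal form to a nontrivial normal form.
\end{proof}

\begin{claim}
The induced homomorphism is surjective.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $(r_\alpha)_{\alpha<\kappa}$ be an element of the limit. For $\alpha<\beta$, the natural map from $\beta$-nodes to $\alpha$-nodes sends down-sets onto down-sets. Hence $\supp(r_\alpha)$ is contained in the image of $\supp(r_\beta)$. The finite numbers $|\supp(r_\alpha)|$ are therefore nondecreasing. As $\kappa$ is regular and uncountable, they are constant from some $\alpha_0$ on.

For $\alpha_0\leq\alpha<\beta$, the natural map is now a bijection from $\supp(r_\beta)$ onto $\supp(r_\alpha)$. Thus it sends the normal form of $r_\beta$ term by term to that of $r_\alpha$. By (A3), there are ordinals $\nu_j$ and integers $a_j$, for $j<l<\omega$, with $r_\alpha=\sum_{j<l}a_jx_{[\nu_j]_\alpha}$ for all $\alpha\geq\alpha_0$. The element $\sum_{j<l}a_jg_{\nu_j}$ is the required preimage.
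\end{proof}

The two claims prove the theorem.
\end{proof}

\section{Representing arbitrary groups as quotients of inverse limits}\label{s:general}

In a nonabelian group, the relations between a generator and the earlier generators need not reduce to finitely many. We therefore impose these relations gradually, along the following kind of matrix.

\begin{definition}\label{d:matrix}
A \emph{coherent matrix} consists of injective partial functions $b_\nu$ from $\lambda$ to $\nu$ and sets $X_{\nu,\alpha}\subseteq b_\nu[\mu_\alpha]$, for $\nu<\lambda^+$ and $\alpha<\kappa$, with the following properties.
\begin{enumerate}
\item[(M1)] The sequence $\langle X_{\nu,\alpha}\mid\alpha<\kappa\rangle$ is increasing and continuous, with union $\nu$.
\item[(M2)] If $\xi<\eta$ are both in $X_{\nu,\alpha}$, then $\xi\in X_{\eta,\alpha}$.
\item[(M3)] For each $\nu$, there is a club of $\alpha<\kappa$ such that $X_{\eta,\alpha}\subseteq X_{\nu,\alpha}$ for all $\eta\in X_{\nu,\alpha}$.
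\end{enumerate}
\end{definition}

\begin{theorem}\label{t:genlimit}
Suppose that $\lambda$ is effective and that there is a $\Sigma_1$ coherent matrix. Then every $\lambda$-analytic group $G$ is isomorphic to a quotient $E/N$, where $|N|\leq\lambda$ and $E$ is the limit of an inverse system $\langle E_\beta\mid\beta<\kappa\rangle$ of groups of cardinality at most $\lambda$.
\end{theorem}

\begin{proof}
Assume that $G$ is $\Sigma_1$, and let $\nu\mapsto g_\nu$ be a $\Sigma_1$ surjection from $\lambda^+$ onto $G$. Let $\Phi$ be the free group with basis $\{z_\nu\mid\nu<\lambda^+\}$, and define $\ev:\Phi\to G$ by $\ev(z_\nu)=g_\nu$. Set $Y_{\nu,\alpha}=X_{\nu,\alpha}\cup\{\nu\}$, and consider the subgroups
\[
B_{\nu,\alpha}=\langle g_\xi\mid\xi\in X_{\nu,\alpha}\rangle
\ \leq\
P_{\nu,\alpha}=\langle g_\xi\mid\xi\in Y_{\nu,\alpha}\rangle
\]
of $G$. Choose functions $d_\nu$, in a $\Sigma_1$ way, such that $d_\nu\rest{}^{<\omega}\mu_\alpha$ records
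\begin{itemize}
\item the set of $i<\mu_\alpha$ with $b_\nu(i)\in X_{\nu,\alpha}$, and
\item which words in $g_\nu$ and the elements $g_{b_\nu(i)}$ with $i<\mu_\alpha$ are trivial in $G$.
\end{itemize}
This is possible because $\omega\cup\{\alpha\}\subseteq\mu_\alpha$. Fix an approximation of the labelling $\langle(d_\nu,b_\nu)\mid\nu<\lambda^+\rangle$. If $\nu\equiv_\alpha\eta$, then $\nu\mapsto\eta$ and $b_\nu(i)\mapsto b_\eta(i)$ define a bijection from $Y_{\nu,\alpha}$ onto $Y_{\eta,\alpha}$. By (A2), it preserves $\alpha$-nodes and induces an isomorphism from $P_{\nu,\alpha}$ onto $P_{\eta,\alpha}$ that maps $B_{\nu,\alpha}$ onto $B_{\eta,\alpha}$.

Let $R_\alpha$ be the quotient of $\Phi$ by the following relators:
\begin{itemize}
\item $z_\xi z_\eta^{-1}$, whenever $\xi\equiv_\alpha\eta$;
\item every $w\in\ker(\ev)$ all of whose generators have indices in a single set $Y_{\nu,\alpha}$.
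\end{itemize}
Write $w^\alpha$ for the image of $w\in\Phi$ in $R_\alpha$. There are homomorphisms $\iota_{\nu,\alpha}:P_{\nu,\alpha}\to R_\alpha$ with $\iota_{\nu,\alpha}(g_\xi)=z_\xi^\alpha$ for $\xi\in Y_{\nu,\alpha}$.

We first describe $R_\alpha$ for a fixed $\alpha$. The \emph{predecessors} of the node $[\nu]_\alpha$ are the nodes $[\xi]_\alpha$ with $\xi\in X_{\nu,\alpha}$. This does not depend on the representative $\nu$, so predecessors come earlier when the nodes are ordered by their least elements. As before, a \emph{down-set} is a set of nodes closed under predecessors. A node of a down-set $D$ is \emph{maximal} if it is not a predecessor of any node of $D$.

For a down-set $D$, let $R(D)$ be the group with generators $x_q$ for $q\in D$ and with the relators of the second kind that belong to the ordinals $\nu$ with $[\nu]_\alpha\in D$. Here $z_\xi$ is read as $x_{[\xi]_\alpha}$. Equivalent ordinals contribute the same relators. If $D$ consists of all nodes, then $R(D)=R_\alpha$.

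\begin{claim}\label{c:amalgam}
Let $D$ be a down-set.
\begin{enumerate}
\item If $[\nu]_\alpha\in D$, then the natural map $P_{\nu,\alpha}\to R(D)$ is injective.
\item If $q=[\nu]_\alpha$ is maximal in $D$, then $R(D)=R(D\setminus\{q\})*_{B_{\nu,\alpha}}P_{\nu,\alpha}$.
\item The natural map $R(D)\to R_\alpha$ is injective.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $q=[\nu]_\alpha$ is maximal in $D$ and that (1) holds for $D\setminus\{q\}$. By (M2), a finite nonempty subset of $X_{\nu,\alpha}$ is contained in $Y_{\eta,\alpha}$, where $\eta$ is its largest element. Hence $g_\xi\mapsto x_{[\xi]_\alpha}$ defines an embedding of $B_{\nu,\alpha}$ into $R(D\setminus\{q\})$. The presentation of $R(D)$ is then a presentation of the amalgamated product in (2). Both factors embed into this product, so (1) holds for $D$.

Now (1) follows by induction on the order type of $D$. If $D$ has a last node, then this node is maximal. Otherwise, $R(D)$ is the direct limit of the groups given by the proper initial segments of $D$. Statement (2) follows as well. For (3), add the nodes outside $D$ one at a time in increasing order. Each is maximal at the moment when it is added, so (2) applies.
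\end{proof}

We regard each $R(D)$ as a subgroup of $R_\alpha$. For $q=[\nu]_\alpha$, let $P_q$ and $B_q$ be the images of $P_{\nu,\alpha}$ and $B_{\nu,\alpha}$ under $\iota_{\nu,\alpha}$. A \emph{letter} is a nontrivial element of some $P_q$. It has \emph{type} $q$ if it lies in $P_q\setminus B_q$. By (M2), a letter in $B_q$ lies in $P_{q'}$ for a predecessor $q'$ of $q$. So every letter has at least one type.

\begin{claim}\label{c:support}
For each $r\in R_\alpha$, there is a least down-set $D(r)$ with $r\in R(D(r))$. It is generated by its set $M(r)$ of maximal nodes. If $r=a_0\cdots a_{n-1}$ is a shortest expression of $r$ as a product of letters and $a_i$ has type $q_i$, then $M(r)\subseteq\{q_i\mid i<n\}$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take such an expression and let $D$ be the down-set generated by the $q_i$. Then $r\in R(D)$. The maximal nodes of $D$ are among the $q_i$, and they generate $D$. It remains to show that $r\notin R(D')$ whenever $D'$ is a down-set that omits a maximal node $q$ of $D$.

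The node $q$ is maximal in $D''=D\cup D'$, so $R(D'')=R(D''\setminus\{q\})*_{B_q}P_q$. The letters $a_i$ with $q_i=q$ lie in $P_q\setminus B_q$, and there is at least one of them. All other letters lie in $R(D''\setminus\{q\})$. The product of the letters between two successive letters with $q_i=q$ is not in $B_q$, since otherwise the expression could be shortened. By the normal form theorem for amalgamated products, $r\notin R(D''\setminus\{q\})$. This subgroup contains $R(D')$.
\end{proof}

Next, we let $\alpha$ vary.

\begin{claim}\label{c:cont}
Let $w\in\Phi$.
\begin{enumerate}
\item $\ev(w)=1$ if and only if $w^\alpha=1$ for all large $\alpha<\kappa$.
\item If $\beta<\kappa$ is a limit ordinal and $w^\beta=1$, then $w^\alpha=1$ for all large $\alpha<\beta$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
If $\nu$ bounds the indices in $w$, then they lie in $Y_{\nu,\alpha}$ for all large $\alpha$. So (1) follows from the injectivity of $\iota_{\nu,\alpha}$. In (2), the equation $w^\beta=1$ is a consequence of finitely many relators of $R_\beta$. By (A1) and (M1), each of them is a relator of $R_\alpha$ for all large $\alpha<\beta$.
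\end{proof}

Let $E$ be the set of all $t\in\prod_{\alpha<\kappa}R_\alpha$ for which $\kappa$ can be divided into finitely many intervals, on each of which $t$ has the form $\alpha\mapsto w^\alpha$ for some $w\in\Phi$. This is a subgroup of the product. Set $E_\beta=\{t\rest\beta\mid t\in E\}$. For $\alpha<\beta$, the element $w^\alpha$ depends only on the image of $w$ in the free group on the $\beta$-nodes. Hence $|E_\beta|\leq\lambda$.

Send $t\in E$ to $\ev(w)$, where $w$ is a word that describes $t$ on the last interval. By Claim \ref{c:cont}(1), this is a well-defined homomorphism onto $G$, and its kernel $N$ consists of the sequences that are eventually trivial. So $|N|\leq\sum_{\beta<\kappa}|E_\beta|\leq\lambda$. The next claim shows that $E\cong\varprojlim E_\beta$ and thereby finishes the proof.

\begin{claim}
If $t\in\prod_{\alpha<\kappa}R_\alpha$ and $t\rest\beta\in E_\beta$ for all $\beta<\kappa$, then $t\in E$.
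\end{claim}

\begin{proof}[Proof of the Claim]
The least number of intervals needed to describe $t\rest\beta$ is nondecreasing in $\beta$, so it is constant from some $\beta_0>0$ on. For $\beta>\beta_0$, the last interval of an optimal description of $t\rest(\beta+1)$ begins below $\beta_0$. Thus a single word describes $t$ on $[\beta_0,\beta]$. Together with Claim \ref{c:cont}(2), this gives:
\begin{enumerate}
\item[$(*)$] If $\beta>\beta_0$ is a limit ordinal and $t(\beta)=w^\beta$, then there is a $\gamma<\beta$ with $t(\alpha)=w^\alpha$ for all $\alpha\in[\gamma,\beta]$.
\end{enumerate}

For each limit ordinal $\beta>\beta_0$, choose a shortest expression of $t(\beta)$ as a product of letters, and write it as
\[
t(\beta)=\prod_{i<n_\beta}\iota_{\nu(\beta,i),\beta}(h_{\beta,i}),
\qquad
h_{\beta,i}\in P_{\nu(\beta,i),\beta}\setminus B_{\nu(\beta,i),\beta}.
\]
By (M1) and $(*)$, there is a $\gamma_\beta<\beta$ such that $h_{\beta,i}\in P_{\nu(\beta,i),\gamma_\beta}$ for all $i$ and
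\begin{equation}\label{e:tail}
t(\alpha)=\prod_{i<n_\beta}\iota_{\nu(\beta,i),\alpha}(h_{\beta,i})
\qquad\text{for all }\alpha\in[\gamma_\beta,\beta].
\end{equation}
By Fodor's Lemma, $\gamma_\beta$ and $n_\beta=n$ are constant on a stationary set $S$.

Let $\beta<\beta'$ be in $S$. Evaluating \eqref{e:tail} for $\beta'$ at $\alpha=\beta$ expresses $t(\beta)$ as a product of $n$ letters, so this expression is shortest. Its $i$-th letter has type $[\nu(\beta',i)]_\beta$, because $h_{\beta',i}\notin B_{\nu(\beta',i),\beta}$ and $\iota_{\nu(\beta',i),\beta}$ is injective. Claim \ref{c:support} yields
\begin{equation}\label{e:width}
M(t(\beta))\subseteq\{[\nu(\beta',i)]_\beta\mid i<n\}.
\end{equation}

Fix an ultrafilter $\calU$ on $S$ that contains all final segments. For $i<n$, let $Z_i$ be the set of $\beta\in S$ such that $[\nu(\beta',i)]_\beta$ takes a constant value $q_{\beta,i}$ for $\calU$-almost all $\beta'$. The nodes $q_{\beta,i}$ are $\subseteq$-decreasing in $\beta\in Z_i$. If $Z_i$ is unbounded, then (A3) provides an ordinal $\nu_i$ that lies in all of them. By \eqref{e:width}, every node in $M(t(\beta))$ equals $q_{\beta,i}$ for some $i$ with $\beta\in Z_i$. Hence, for all large $\beta\in S$,
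\[
M(t(\beta))\subseteq\{[\nu_i]_\beta\mid Z_i\text{ is unbounded}\}.
\]

Choose $\nu<\lambda^+$ above these finitely many ordinals $\nu_i$. For all large $\beta\in S$ in the club given by (M3), the set $\{[\xi]_\beta\mid\xi\in Y_{\nu,\beta}\}$ is a down-set that contains $M(t(\beta))$. So $t(\beta)=\iota_{\nu,\beta}(h_\beta)$ for some $h_\beta\in P_{\nu,\beta}$.

Apply (M1), $(*)$ and Fodor's Lemma once more. We obtain $\gamma<\kappa$ and stationarily many $\beta>\gamma$ such that $h_\beta\in P_{\nu,\gamma}$ and $t(\alpha)=\iota_{\nu,\alpha}(h_\beta)$ for all $\alpha\in[\gamma,\beta]$. Since $\iota_{\nu,\gamma}$ is injective, the case $\alpha=\gamma$ shows that these $h_\beta$ all equal one element $h$. A word for $h$ with indices in $Y_{\nu,\gamma}$ now describes $t$ on $[\gamma,\kappa)$. As $t\rest\gamma\in E_\gamma$, it follows that $t\in E$.
\end{proof}

This proves the theorem.
\end{proof}

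\section{Approximations and coherent matrices}\label{s:systems}

In this section, we construct the objects used above and derive the main theorems.

Let $I\in\HH$ have cardinality $\lambda$. Call $C\subseteq{}^I\lambda$ \emph{$\omega$-closed} if it contains every function whose countable restrictions all extend to elements of $C$. We identify products of such spaces with spaces over disjoint unions. If $\lambda^{\aleph_0}=\lambda$, then the set of countable restrictions of elements of $C$ belongs to $\HH$. In this case, an $\omega$-closed set and its complement are both $\Sigma_1$.

The next lemma provides unique witnesses for $\Sigma_1$ statements. For regular $\lambda$ in $\LL$, a result of this kind is due to L\"ucke and Schlicht \cite{LSc}.

\begin{lemma}\label{l:unique}
If $\lambda$ is effective and $A\subseteq{}^I\lambda$ is $\Sigma_1$, then there is a function $w:A\to{}^\lambda\lambda$ with an $\omega$-closed graph.
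\end{lemma}

\begin{proof}
We first recall why $A$ is the projection of an $\omega$-closed subset of ${}^I\lambda\times{}^\lambda\lambda$. Assume that $I=\lambda$ and that $A$ is defined by a $\Sigma_1$-formula $\varphi$ with a parameter $z\in{}^\lambda\lambda$. Then $x\in A$ if and only if $\varphi(x,z)$ holds in a transitive set of cardinality $\lambda$ that contains $\lambda$, $x$ and $z$. Code such a set by the following data:
\begin{itemize}
\item a well-founded extensional relation on $\lambda$, with its satisfaction relation and Skolem functions;
\item the points that represent $\lambda$, $x$ and $z$;
\item the isomorphism from $\lambda$ onto the elements of the point representing $\lambda$, and its inverse.
\end{itemize}
If such data do not code a suitable transitive set for $x$, then countably many values of $x$ and of the data show this. So the pairs consisting of some $x$ and a correct code form an $\omega$-closed set.

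Now set $A_0=A$. Given a $\Sigma_1$ set $A_n\subseteq{}^I\lambda\times({}^\lambda\lambda)^n$, choose an $\omega$-closed set $C_n$ that projects onto $A_n$. Let $A_{n+1}$ consist of the pairs $(s,y)$ such that $y$ is first with $(s,y)\in C_n$. This set is again $\Sigma_1$. The set
\[
C=\{(x,y_0,y_1,\ldots)\mid(x,y_0,\ldots,y_n)\in C_n\text{ for all }n<\omega\}
\]
is $\omega$-closed, and its projection is contained in $A$. Each $x\in A$ extends to an element of $C$, by choosing the first witness at every step. The extension is unique: for an element of $C$, the tuple $(x,y_0,\ldots,y_n)$ lies in the projection $A_{n+1}$ of $C_{n+1}$, so $y_n$ is the first witness. Finally, identify $\omega\times\lambda$ with $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
For $\nu<\lambda^+$ and $u\in{}^{<\omega}\lambda$, define $\nu_u$ by $\nu_\emptyset=\nu$ and $\nu_{\langle i\rangle\conc u}=(b_\nu(i))_u$. It is undefined if one of the required values is undefined. Let $s_\nu$ be the $\nu$-th subset of $\lambda$. For $v\in{}^{<\omega}\lambda$, set $e_\nu(v)=2d_\nu(v)+2$ if $v=\langle i\rangle$ with $i\in s_\nu$, and $e_\nu(v)=2d_\nu(v)+1$ otherwise. Put
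\[
x_\nu(u,v)=e_{\nu_u}(v),
\]
with value $0$ if $\nu_u$ is undefined. The map $\nu\mapsto x_\nu$ is injective and $\Sigma_1$. Let $w$ be given by Lemma \ref{l:unique} for its range, and put
\[
y_\nu(u,j)=w(x_{\nu_u})(j),
\]
again with value $0$ if $\nu_u$ is undefined.

The set of pairs $(x_\nu,y_\nu)$ is $\omega$-closed. To see this, suppose that all countable restrictions of $(x,y)$ extend to such pairs. Then $(x,y(\emptyset,\cdot))$ lies in the graph of $w$, so $x=x_\nu$ for some $\nu$. The value $x(u,\emptyset)$ shows whether $\nu_u$ is defined. If it is not, then $y(u,\cdot)=0$. If it is, then the pair $(x(u\conc\cdot\,,\cdot),y(u,\cdot))$ lies in the graph of $w$ for the same reason as before. Its first component is $x_{\nu_u}$. Hence $y=y_\nu$.

For $\gamma<\lambda$, let $\ell(\gamma)$ be the least $\beta<\kappa$ with $\gamma<\mu_\beta$. Define $\nu\equiv_\alpha\eta$ if the following statements hold for all $u,v\in{}^{<\omega}\mu_\alpha$ and $j<\mu_\alpha$:
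\begin{itemize}
\item $x_\nu(u,v)=x_\eta(u,v)$;
\item $\ell(y_\nu(u,j))=\ell(y_\eta(u,j))$;
\item if this common value is at most $\alpha$, then $y_\nu(u,j)=y_\eta(u,j)$.
\end{itemize}
There are at most $(\kappa+|\mu_\alpha|)^{|\mu_\alpha|}\leq\lambda$ classes, and (A1) follows. Property (A2) holds because $x_{b_\nu(i)}$ and $y_{b_\nu(i)}$ are obtained from $x_\nu$ and $y_\nu$ by prefixing $i$ to $u$.

For (A3), choose $\eta_\alpha\in q_\alpha$ for $\alpha\in Z$. Every value of $(x_{\eta_\alpha},y_{\eta_\alpha})$ is eventually constant in $\alpha$. For a value of the second function, its level $\ell$ is constant as soon as the argument lies in the relevant domain, and the value itself is constant once $\alpha$ also exceeds this level. Since $\kappa$ is regular and uncountable, any countably many values stabilize simultaneously. So the pointwise limit is $(x_\nu,y_\nu)$ for some $\nu$. Checking the three conditions at one argument at a time gives $\nu\in q_\alpha$ for all $\alpha\in Z$. Finally, $\nu$ is unique because $\nu\mapsto x_\nu$ is injective.
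\end{proof}

\begin{lemma}\label{l:matrix}
If $\lambda$ is regular and effective, or if $\VV=\LL$ and $\cof(\lambda)>\omega$, then there is a $\Sigma_1$ coherent matrix.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is regular. Let $b_\nu$ be the first injective partial function from $\lambda$ onto $\nu$. The set
\[
C_\nu=\{\delta<\lambda\mid b_\eta[\delta]=b_\nu[\delta]\cap\eta\text{ for all }\eta\in b_\nu[\delta]\}
\]
is a club. Define $X_{\nu,\alpha}=\bigcup\{b_\nu[\delta]\mid\delta\in C_\nu\cap\alpha\}$. Then (M1) holds, and the limit points of $C_\nu$ witness (M3). If $\xi<\eta$ are in $X_{\nu,\alpha}$, then they lie in $b_\nu[\delta]$ for some $\delta\in C_\nu\cap\alpha$. The definition of $C_\nu$ gives $\delta\in C_\eta$ and $\xi\in b_\eta[\delta]$. This proves (M2).

Now suppose that $\VV=\LL$ and $\lambda$ is singular. Jensen's $\square_\lambda$-sequence \cite{Je} is $\Sigma_1$, since its terms are read off uniformly from the levels of the constructible hierarchy at which ordinals are collapsed to $\lambda$. Todorcevic \cite[Section 7.3]{To} defines, by recursion from a $\square_\lambda$-sequence, a function $\rho:[\lambda^+]^2\to\lambda$ such that
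\[
\rho(\xi,\eta)\leq\max\{\rho(\xi,\nu),\rho(\eta,\nu)\}
\quad\text{and}\quad
\rho(\xi,\nu)\leq\max\{\rho(\xi,\eta),\rho(\eta,\nu)\}
\]
for $\xi<\eta<\nu$, and such that $|\{\xi<\nu\mid\rho(\xi,\nu)\leq\theta\}|\leq|\theta|+\aleph_0$ for $\theta<\lambda$. This function is therefore $\Sigma_1$.

Set $X_{\nu,\alpha}=\{\xi<\nu\mid\rho(\xi,\nu)<\mu_\alpha\}$. Then (M1) holds, and the two inequalities give (M2) and (M3). As $|X_{\nu,\alpha}|\leq\mu_\alpha$ and the sequence is continuous, there is an injective partial function from $\lambda$ to $\nu$ whose image of $\mu_\alpha$ contains $X_{\nu,\alpha}$ for every $\alpha$. Let $b_\nu$ be the first one.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:abelian} and \ref{t:general}]
Theorem \ref{t:abelian} follows from Proposition \ref{p:easy} and Theorems \ref{t:ablimit} and \ref{t:fields}. In Theorem \ref{t:general}, the implication from (1) to (2) follows from Lemma \ref{l:matrix} and Theorems \ref{t:genlimit} and \ref{t:fields}. Lemma \ref{l:out} shows that (2) implies (3). Proposition \ref{p:easy}, applied to the subgroup of inner automorphisms, shows that (3) implies (1).
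\end{proof}

It remains to treat singular cardinals outside $\LL$. Shelah \cite{Sh835} showed that the power set of a singular strong limit cardinal of uncountable cofinality has a well-ordering definable from a parameter, and that under $\GCH$ there is one definable over $\HH$. We need a $\Sigma_1$ enumeration. The following proof obtains one by combining a form of his idea with the counting argument behind Silver's theorem \cite{Si}.

\begin{lemma}\label{l:singular}
Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality. If $2^\mu=\mu^+$ for stationarily many cardinals $\mu<\lambda$, then $\lambda$ is effective.
\end{lemma}

\begin{proof}
The set $S$ of limit ordinals $\alpha<\kappa$ with $2^{\mu_\alpha}=\mu_\alpha^+$ is stationary. For $\alpha\in S$, fix a well-ordering $<_\alpha$ of $\pow(\mu_\alpha)$ of type $\mu_\alpha^+$. For each $a\subseteq\mu_\alpha$, fix a surjection $f_{\alpha,a}$ from $\mu_\alpha$ onto $\{a'\mid a'\leq_\alpha a\}$. Let $\mathfrak{U}$ be the set of ultrafilters on $S$ that contain $C\cap S$ for every club $C$, and fix a well-ordering of $\mathfrak{U}$. Let $T$ be the set of partial functions $u$ from $S$ to $\lambda$ that have bounded range and satisfy $u(\alpha)<\mu_\alpha$. Since $\lambda$ is a strong limit, all these objects together form an element of $\HH$, which we use as a parameter.

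For $\calU\in\mathfrak{U}$ and $x,y\subseteq\lambda$, write $y<_\calU x$ if $y\cap\mu_\alpha<_\alpha x\cap\mu_\alpha$ for $\calU$-almost all $\alpha$. This is a linear ordering of $\pow(\lambda)$. Define a $\Sigma_1$ function by
\[
Q(x)=\Big\{\bigcup_{\alpha\in\dom(u)}f_{\alpha,x\cap\mu_\alpha}(u(\alpha))\ \Big|\ u\in T\Big\}\in\HH.
\]

\begin{claim}\label{c:pred}
If $\calU\in\mathfrak{U}$ and $y\leq_\calU x$, then $y\in Q(x)$.
\end{claim}

\begin{proof}[Proof of the Claim]
For stationarily many $\alpha\in S$, there is a $u(\alpha)<\mu_\alpha$ with $y\cap\mu_\alpha=f_{\alpha,x\cap\mu_\alpha}(u(\alpha))$. By Fodor's Lemma, $u$ is bounded in $\lambda$ on a stationary set.
\end{proof}

\begin{claim}
Every nonempty $Z\subseteq\pow(\lambda)$ has a $<_\calU$-least element for some $\calU\in\mathfrak{U}$.
\end{claim}

\begin{proof}[Proof of the Claim]
Assume not, and let $x\in Z$. No member of $\mathfrak{U}$ contains all the sets $\{\alpha\in S\mid x\cap\mu_\alpha\leq_\alpha y\cap\mu_\alpha\}$ with $y\in Z$. So there are a finite set $Z_x\subseteq Z$ and a club $C_x$ such that, for every $\alpha\in C_x\cap S$, some $y\in Z_x$ satisfies $y\cap\mu_\alpha<_\alpha x\cap\mu_\alpha$. Take a nonempty countable $Z'\subseteq Z$ with $Z_x\subseteq Z'$ for all $x\in Z'$, and pick $\alpha\in S\cap\bigcap_{x\in Z'}C_x$. Then $\{x\cap\mu_\alpha\mid x\in Z'\}$ has no $<_\alpha$-least element, a contradiction.
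\end{proof}

Let $c(Z)$ be the $<_\calU$-least element of $Z$, where $\calU$ is the least member of $\mathfrak{U}$ for which it exists. Let $x\in Z$. By Claim \ref{c:pred}, for each $\calU$, the sets $Z$ and $Z\cap Q(x)$ either have the same $<_\calU$-least element or both have none. Thus
\[
c(Z)=c(Z\cap Q(x))\in Q(x).
\]
For $Y\subseteq\pow(\lambda)$ with $|Y|\leq\lambda$, it follows that $z=c(\pow(\lambda)\setminus Y)$ if and only if $z=c(Q(x)\setminus Y)$ for some $x\in\pow(\lambda)\setminus Y$. This is a $\Sigma_1$ condition on $z$ and $Y$. So the recursion
\[
F(\xi)=c(\pow(\lambda)\setminus F[\xi])
\]
defines a $\Sigma_1$ injection $F:\lambda^+\to\pow(\lambda)$. If some $x\subseteq\lambda$ were not in its range, then the whole range would lie in $Q(x)$, which has cardinality at most $\lambda$. Hence $F$ is a bijection. Decoding subsets of $\lambda$ and deleting repetitions gives a $\Sigma_1$ bijection from $\lambda^+$ onto $\HH$.
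\end{proof}

If $\lambda$ is as in Corollary \ref{c:SCH}, then the singular strong limit cardinals contain a club in $\lambda$, and the Singular Cardinal Hypothesis gives $2^\mu=\mu^+$ for each of them. So the corollary follows from Lemma \ref{l:singular} and Theorem \ref{t:abelian}.

\section{An analytic abelian group that need not be realized}\label{s:forcing}

We use the theorem of Specker and {\L}o\'s (see \cite[Chapter III]{EM}): if $|I|\leq\aleph_1$, then every homomorphism $\ZZZ^I\to\ZZZ$ that vanishes on the unit vectors is zero.

\begin{proof}[Proof of Theorem \ref{t:independent}]
In $\LL$, the group $A$ is realized by Theorem \ref{t:abelian}. For the other direction, start with a model $\VV$ of $\GCH$, and let $W$ be a generic extension by the countable partial functions from $\omega_2$ to $\ZZZ$. This forcing is $\sigma$-closed, satisfies the $\aleph_2$-chain condition and preserves $\GCH$. Work in $W$, and suppose that $\varphi:\Aut(K)\to A$ is an isomorphism, where $K$ is a field with domain $\omega_1$.

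Let $e_i$ be the $i$-th unit vector, and set $\sigma_i=\varphi^{-1}(e_i)$. Every element of $A$ lies in a subgroup $\ZZZ^I\subseteq A$. So a homomorphism $A\to\ZZZ$ that vanishes on all $e_i$ is zero. It follows that $\varphi$ is the only homomorphism $\Aut(K)\to\ZZZ^{\omega_1}$ that sends each $\sigma_i$ to $e_i$. In particular, $\varphi$ is definable from $K$ and $\langle\sigma_i\mid i<\omega_1\rangle$.

We show that for every $m\in K$ there is a $\gamma<\omega_1$ such that $\varphi^{-1}(v)$ fixes $m$ whenever $v\in A$ vanishes on $\gamma$. If this fails for $m$, then for each $\gamma$ there is a $v_\gamma\in A$ that vanishes on $\gamma+1$ and satisfies $\varphi^{-1}(v_\gamma)(m)\neq m$. The union $B$ of the supports of the $v_\gamma$ is a diagonal union of nonstationary sets, so it is nonstationary.

By the chain condition, $K$ and the sequences of the $\sigma_i$ and the $v_\gamma$ belong to an intermediate model $\VV_1$ generated by a bounded part of the generic. The model $W$ is an extension of $\VV_1$ by the countable partial functions from the disjoint union of $B$ and $\omega_2$ to $\ZZZ$. Let $c\in\ZZZ^B\subseteq A$ be the part of the generic function on $B$, and set $m'=\varphi^{-1}(c)(m)$. When $\varphi$ is replaced by its definition, this equation is forced over $\VV_1$ by a condition $q$ in the generic filter.

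Choose $\gamma$ with $B\cap\dom(q)\subseteq\gamma$. Adding $v_\gamma$ on the coordinates in $B$ is an automorphism of the forcing that lies in $\VV_1$ and fixes $q$. The image of the generic filter still contains $q$ and generates $W$, and its part on $B$ is $c+v_\gamma$. Therefore $\varphi^{-1}(c+v_\gamma)(m)=m'=\varphi^{-1}(c)(m)$. This means that $\varphi^{-1}(v_\gamma)$ fixes $m$, a contradiction.

Now let $v\in\ZZZ^{\omega_1}$. Its restrictions $v\rest\gamma$, extended by zeros, lie in $A$. By what we have shown, $\varphi^{-1}(v\rest\gamma)(m)$ is eventually constant in $\gamma$ for every $m\in K$. Call the limit $\psi(v)(m)$. Then $\psi(v)$ is an endomorphism of $K$, we have $\psi(v+v')=\psi(v)\circ\psi(v')$, and $\psi(0)$ is the identity. So $\psi$ is a homomorphism $\ZZZ^{\omega_1}\to\Aut(K)$ with $\psi(e_i)=\sigma_i$. The endomorphism $\varphi\circ\psi$ of $\ZZZ^{\omega_1}$ fixes all unit vectors, and hence is the identity. But its range is contained in the proper subgroup $A$, a contradiction.
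\end{proof}

\section{Some questions}

Our results leave Question \ref{q:main} open for nonabelian groups when no kernel is allowed. We also do not know whether the hypotheses at singular cardinals can be weakened.

\begin{question}
Assume $\VV=\LL$ and $\cof(\lambda)>\omega$. Is there an algebraic description of the $\lambda$-analytic groups for which the subgroup $N$ in Theorem \ref{t:general} can be chosen to be trivial?
\end{question}

\begin{question}
Does $\GCH$ imply that every $\aleph_{\omega_1}$-analytic group is the outer automorphism group of a group of cardinality $\aleph_{\omega_1}$?
\end{question}

\begin{question}
Does the conclusion of Corollary \ref{c:SCH} hold without the Singular Cardinal Hypothesis?
\end{question}

\end{document}
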